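# Polar representations: the Dadok–Kac conjecture and a converse to the Chevalley restriction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classification of semisimple cyclic elements by Elashvili, Jibladze and Kac rests on the notion of a strongly polar representation. We prove the conjecture of Dadok and Kac that every polar representation is strongly polar. We show that an orthogonal representation is polar as soon as it contains a linear space of vectors with closed orbits whose dimension is that of the quotient. Finally, for every representation of every complex reductive group we prove an inequality for the Hilbert series of the invariants, which is an equality exactly in the polar case. This yields a converse to the Chevalley restriction theorem. No classification is used.

## 1. Introduction

Let $G$ be a complex reductive group, not necessarily connected, with Lie algebra $\mathfrak g$, and let $V$ be a finite-dimensional $G$-module. Let $\pi:V\to X=V/\!\!/G$ be the quotient map, and put $r=\dim X$. A vector $v$ is *semisimple* if its orbit is closed, and *nilpotent* if $\pi(v)=\pi(0)$. For semisimple $v$ the space
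$$\mathfrak c_v=\{x\in V\mid \mathfrak gx\subseteq\mathfrak gv\}\tag{1.1}$$
has dimension at most $r$. If equality holds for some $v$, then $V$ is called *polar* and $\mathfrak c_v$ a *Cartan subspace* [DK]. Adjoint representations, Vinberg's theta-groups and all representations with $r\le1$ are polar. Dadok and Kac extended the Chevalley restriction theorem to this class.

**(1.2) Theorem** ([DK]; see also [EJK, §2]). *Let $\mathfrak c$ be a Cartan subspace of a polar representation $V$.*

(a) *All vectors of $\mathfrak c$ are semisimple, and all Cartan subspaces are conjugate to $\mathfrak c$.*

(b) *The group $W=N_G(\mathfrak c)/Z_G(\mathfrak c)$ is finite, and restriction is an isomorphism $\mathbb C[V]^G\to\mathbb C[\mathfrak c]^W$.*

Call a linear subspace of $V$ *semisimple* if all its vectors are. A polar representation is *strongly polar* if its maximal semisimple subspaces have dimension $r$ and are all conjugate. Elashvili, Jibladze and Kac use this property in their classification of semisimple cyclic elements [EJK]. They record the conjecture of Dadok and Kac that every polar representation has it.

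They prove the conjecture for theta-groups, using the theorem of Motzkin and Taussky [MT] that a linear space of diagonalizable matrices is commutative. This also covers orthogonal polar representations of connected groups, which by classification have the closed orbits of symmetric spaces [GG]. There are, however, other polar representations [BLLT], for which no ambient Lie algebra is at hand. Our first result proves the conjecture in general.

**(1.3) Theorem.** *Every semisimple subspace of a polar representation lies in a Cartan subspace. Hence every polar representation is strongly polar.*

One may ask, conversely, whether a semisimple subspace of dimension $r$ forces polarity. Panyushev observed that it does not: a counterexample is the $\mathrm{SL}_2$-module $\mathbb C^2\oplus S^2\mathbb C^2$ [EJK, §2]. The representations attached to semisimple cyclic elements are orthogonal, that is, they have an invariant non-degenerate symmetric bilinear form. In this class the converse holds.

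**(1.4) Theorem.** *An orthogonal representation is polar if and only if it has a semisimple subspace of dimension $r$.*

Our main result recognizes polar representations among all representations, by looking only at the quotient. The variety $X$ is partitioned into finitely many Luna strata, according to the stabilizers of the closed orbits. We call the closure $D$ of a stratum of dimension $r-1$ a *wall*. The invariants of the slice representation attached to this stratum form a polynomial algebra with generators of degrees $1,\dots,1,m_D$, where $m_D\ge2$. Expand the Hilbert series of $\mathbb C[X]$ and $\mathbb C[D]$ at $t=1$:
$$P_X(t)=\frac{\gamma_0}{(1-t)^r}+\frac{\gamma_1}{(1-t)^{r-1}}+\cdots,\qquad P_D(t)=\frac{\gamma(D)}{(1-t)^{r-1}}+\cdots.\tag{1.5}$$

**(1.6) Theorem.** *For every representation $V$ of a reductive group,*
$$2\gamma_1\ \ge\ \sum_{D\text{ a wall}}\Bigl(1-\frac1{m_D}\Bigr)\gamma(D).\tag{1.7}$$
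*Equality holds if and only if $V$ is polar.*

For a finite group, equality in (1.7) is the classical consequence of Molien's formula that $2\gamma_1/\gamma_0$ is the number of reflections. So the polar representations are exactly those for which this count remains valid. In particular, Theorem 1.2(b) has a converse.

**(1.8) Corollary.** *$V$ is polar if and only if there are a finite linear group $W\subset\mathrm{GL}_r$ and an isomorphism of graded algebras $\mathbb C[V]^G\cong\mathbb C[\mathbb C^r]^W$ with the following property: every reflection hyperplane of $W$, with pointwise stabilizer of order $m$, maps onto a wall $D$ with $m_D=m$.*

For connected semisimple $G$, Knop [Kn] proved that the degree of the rational function $P_X$ satisfies $-\deg P_X\ge r$. In this case every wall is defined by one invariant, of degree $b_D$ say, and we obtain a sharper bound together with its equality case.

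**(1.9) Corollary.** *If $G$ is connected and semisimple, then*
$$-\deg P_X-r\ \ge\ \sum_D(1-1/m_D)\,b_D,$$
*with equality if and only if $V$ is polar.*

If $\mathbb C[X]$ is a polynomial algebra with degrees $d_i$, the left side is $\sum(d_i-1)$. Table 1 gives examples, each with one wall. Its first two rows show that the graded algebra alone does not detect polarity.

**Table 1.** The two sides of Corollary 1.9

| $G$ | $V$ | $d_i$ | $b_D$ | $m_D$ | left | right | polar |
|---|---|---|---|---|---|---|---|
| $\mathrm{SL}_2$ | $S^4\mathbb C^2$ | 2, 3 | 6 | 2 | 3 | 3 | yes |
| $\mathrm{SL}_2$ | $\mathbb C^2\oplus S^2\mathbb C^2$ | 2, 3 | 3 | 2 | 3 | 3/2 | no |
| $\mathrm{SL}_3$ | $S^3\mathbb C^3$ | 4, 6 | 12 | 3 | 8 | 8 | yes |
| $\mathrm{SO}_n$, $n\ge3$ | $\mathbb C^n\oplus\mathbb C^n$ | 2, 2, 2 | 4 | 2 | 3 | 2 | no |

The coefficient $\gamma_1$ has been computed for particular groups, for instance for $\mathbb C^*$ in [CHHS]. The closest earlier characterization of polarity by the quotient is metric: a real representation of a compact group is polar if and only if its orbit space is a Riemannian orbifold [LT]. Our proofs of Theorems 1.4 and 1.6 also use curvature, although the statements are algebraic.

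The paper is organized as follows. Section 2 recalls minimal vectors and slices, and gives a criterion for a subspace to be a Cartan subspace. Sections 3, 4 and 5 prove Theorems 1.3, 1.4 and 1.6 respectively. Section 6 returns to cyclic elements and proves, without tables, the polarity statement on which [EJK] is based.

## 2. Minimal vectors and slices

We may assume $G\subset\mathrm{GL}(V)$. Fix a maximal compact subgroup $K$, with Lie algebra $\mathfrak k$, and a $K$-invariant Hermitian inner product $\langle\cdot,\cdot\rangle$ on $V$, linear in the first argument. Then $\mathfrak g$ is stable under taking adjoints $\xi\mapsto\xi^*$. A vector $x$ is *minimal* if $\langle\mathfrak gx,x\rangle=0$. We use three known facts.

**(M)** [KN] Minimal vectors are semisimple. The minimal vectors in a fibre of $\pi$ are its shortest vectors, and they form one $K$-orbit. If $x$ is minimal, then $G_x$ is the complexification of $K_x$.

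The only nilpotent minimal vector is $0$, so by homogeneity $\pi$ is proper on the set of minimal vectors.

**(S)** [Lu] Let $x$ be minimal, $S=G_x$ and $N=(\mathfrak gx)^\perp$. The map $(g,n)\mapsto g(x+n)$ identifies a neighbourhood of $0$ in $N/\!\!/S$ with a neighbourhood of $\pi(x)$ in $X$. It also identifies their preimages in $G\times_SN$ and in $V$. The stratum through $\pi(x)$ corresponds to $N^S$.

Write $N=N^S\oplus N'$. We call a semisimple vector *principal* if it lies over the open stratum $X_{\rm pr}$. If $x$ is principal, then $\dim N^S=r$ and $\mathbb C[N']^S=\mathbb C$. If $x$ lies over the open stratum of a wall $D$, then $\mathbb C[N']^S$ is a normal graded domain of dimension one. It is therefore $\mathbb C[f]$, where $\deg f=m_D\ge2$, and $f$ is a local equation of $D$. In both cases $X$ is smooth at $\pi(x)$.

**(C)** [DK, Lemma 2.1] If $\mathfrak c$ is a Cartan subspace, then $K$ and the inner product can be chosen so that all vectors of $\mathfrak c$ are minimal.

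If a subspace $\mathfrak c$ consists of minimal vectors, polarization gives $\langle\mathfrak{gc},\mathfrak c\rangle=0$. Thus $\mathfrak c$ lies in the slice $N$ at each of its points, and its vectors are minimal for the slice representation.

We need a converse to (C). It is immediate when generic orbits are closed, but requires an argument in general.

**(2.1) Proposition.** *If an $r$-dimensional subspace $\mathfrak c\subset V$ consists of minimal vectors, then $V$ is polar and $\mathfrak c$ is a Cartan subspace.*

*Proof.* Since $\mathfrak c$ has no non-zero nilpotent vector, $\pi|_{\mathfrak c}$ is finite, hence surjective. Choose a principal $x\in\mathfrak c$, and put $H=G_x$, $T=\mathfrak gx$, $U=N'$. All vectors of $U$ are nilpotent for $H$, so $\mathfrak c\subset N^H$. Comparing dimensions, we get $V=\mathfrak c\oplus T\oplus U$. It suffices to prove that $\mathfrak gy\subset T$ for each $y\in\mathfrak c$.

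Since $H$ fixes $y$ and $\mathfrak gy\perp\mathfrak c$, there are $H$-equivariant maps $A:T\to T$ and $C:T\to U$ with
$$\xi y=A(\xi x)+C(\xi x),\qquad\xi\in\mathfrak g.$$
We must show that $C=0$.

Define an antilinear involution of $T$ by $\overline{\xi x}=\xi^*x$. For an operator $M$ on $T$ put $\bar Ms=\overline{M\bar s}$. For $a,b\in\mathfrak c$ we have $\langle[\eta^*,\xi]a,b\rangle=0$, that is,
$$\langle\xi a,\eta b\rangle=\langle\eta^*a,\xi^*b\rangle .$$
Taking $a=b=x$ gives $\langle s,t\rangle=\langle\bar t,\bar s\rangle$. So $\beta(s,t)=\langle s,\bar t\rangle$ is a non-degenerate symmetric bilinear form on $T$. It is $H$-invariant, because $\beta(\xi x,\eta x)=\langle\eta\xi x,x\rangle$.

Taking $(a,b)=(y,x)$ gives $A^*=\bar A$; equivalently, $A$ is symmetric for $\beta$. Taking $a=b=y$ shows that $A^*A+C^*C$ equals its conjugate. With $R=C^*C$ this reads
$$AA^*-A^*A=R-\bar R.\tag{2.2}$$

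Let $C^\top:U^*\to T$ be the transpose of $C$ with respect to $\beta$. Its image is $\overline{\operatorname{im}C^*}$. For each $k\ge0$, the form $\beta(A^kC^\top\cdot\,,C^\top\cdot)$ is an element of $(S^2U)^H$. This space is zero, since $H$ is reductive and $(S^2U^*)^H=0$.

Put $I=\sum_k(A^*)^k\operatorname{im}C^*$. We have just shown that $\beta$ vanishes on $\bar I=\sum_kA^k\operatorname{im}C^\top$, which means that $\bar I\perp I$. Also $\operatorname{im}R\subset I$ and $\operatorname{im}\bar R\subset\bar I$. Summing (2.2) over an orthonormal basis $(s_i)$ of $I$ gives
$$\operatorname{tr}R=\sum_i\bigl(|A^*s_i|^2-|As_i|^2\bigr).$$
Let $p$ be the orthogonal projection onto $I$. Since $A^*I\subset I$, we have $\sum|A^*s_i|^2=\sum|pAs_i|^2\le\sum|As_i|^2$. Hence $\operatorname{tr}R\le0$, and $C=0$. ∎

## 3. Semisimple subspaces of polar representations

We prove Theorem 1.3. The two steps are modelled on Kato's proof of the Motzkin–Taussky theorem [Ka, Chapter II], which treats first the eigenvalues and then the eigenprojections. Here the slice theorem replaces perturbation theory.

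Let $\mathfrak c$ be a Cartan subspace consisting of minimal vectors, and let $L$ be a semisimple subspace.

**(3.1) Lemma.** *There is a linear map $\lambda:L\to\mathfrak c$ with $\pi\circ\lambda=\pi|_L$.*

*Proof.* The variety $\{(x,a)\in L\times\mathfrak c\mid\pi(x)=\pi(a)\}$ is finite and surjective over $L$. Over some ball $\Omega\subset L$ it therefore contains the graph of a holomorphic map $\lambda:\Omega\to\mathfrak c$.

Fix $x\in\Omega$ and $y\in L$. The germ $a(t)=\lambda(x+ty)$ continues to an algebraic function, all of whose branches satisfy $\pi(a(t))=\pi(x+ty)$. We claim that $da/dt$ is bounded near every point of its compact Riemann surface.

Let $t_0\in\mathbb C$, and take a branch with $a(t)\to a_0$ as $t\to t_0$. Since $x+t_0y$ is semisimple, it is conjugate to $a_0$. Let $(S,N)$ be the slice representation at $a_0$. By (S), near $t_0$ we can write
$$x+ty=g(t)(a_0+n(t)),$$
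where $g(t)\in G$ and $n(t)\in N$ are holomorphic and $n(t_0)=0$. The vectors $a(t)-a_0$ and $n(t)$ have the same image in $N/\!\!/S$, and the first of them is minimal. By (M),
$$|a(t)-a_0|\le|n(t)|=O(|t-t_0|).$$
So the Puiseux series of $a(t)-a_0$ has only exponents $\ge1$, and its derivative is bounded.

Near $t=\infty$, (M) gives $|a(t)|\le|x+ty|$. There the Puiseux series has only exponents $\le1$, and the derivative is again bounded.

It follows that $da/dt$ is constant. Thus the second derivative of $\lambda$ vanishes in every direction, and $\lambda$ extends to an affine map on $L$. The identity $\pi\circ\lambda=\pi$ persists on all of $L$. Finally, $\lambda(0)$ is a nilpotent vector of $\mathfrak c$, hence zero. ∎

*Proof of Theorem 1.3.* For $x\in L$, the vectors $x$ and $\lambda(x)$ are semisimple and have the same image in $X$. So they are conjugate.

Let $L^\circ$ be the dense Zariski open subset of $L$ lying over a single stratum. Let $x\in L^\circ$ and $a=\lambda(x)$. For small $n\in\lambda(L)$, the group $G_{a+n}$ is conjugate to $G_a$, and by (S) it equals $(G_a)_n$. Hence $G_a$ fixes $\lambda(L)$ pointwise. We can therefore define
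$$\sigma(x)=g\circ\lambda\in\operatorname{Hom}(L,V),\qquad\text{where }g\in G,\quad g\lambda(x)=x.$$
The map $\sigma$ is unchanged when $x$ is rescaled. We show that it is constant.

Let $x_0,y\in L$, and suppose that the line $x_0+\mathbb Cy$ meets $L^\circ$. Put $a_0=\lambda(x_0)$ and $b=\lambda(y)$, and let $(S,N)$ be the slice representation at $a_0$. For small $t$ write
$$x_0+ty=g(t)\bigl(a_0+t\,n_1(t)\bigr),$$
with $g$ and $n_1$ holomorphic. This vector is conjugate to $a_0+tb$. By (S), $n_1(t)\in Sb$ for $t\neq0$.

The orbit $Sb$ is closed, because $b$ is minimal. Hence $n_1(0)\in Sb$ as well, and $n_1(t)=s(t)b$ with $s(t)\in S$ holomorphic near $0$. Thus $\sigma(x_0+ty)=g(t)s(t)\circ\lambda$ extends holomorphically to $t=0$.

Now take $x,y\in L^\circ$. By the above, $t\mapsto\sigma(x+ty)$ extends holomorphically to $\mathbb C$. It also extends to $\infty$, since it equals $\sigma(y+t^{-1}x)$. So it is constant, and $\sigma(x)=\sigma(y)$.

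Therefore a single $g\in G$ satisfies $g\lambda(x)=x$ for all $x\in L$, and $L\subset g\mathfrak c$. Strong polarity now follows from Theorem 1.2(a). ∎

## 4. Orthogonal representations

In this section $V$ is orthogonal. It has a $K$-stable real form $V_{\mathbb R}$ [S, §5]. We may take the invariant form $(\cdot,\cdot)$ to be positive definite on $V_{\mathbb R}$, and put $\langle a,b\rangle=(a,\bar b)$.

Call a pair $u,v\in V_{\mathbb R}$ *horizontal* if $(\mathfrak gu,v)=0$. Since $\mathfrak g$ acts by skew-symmetric operators,
$$\text{for a horizontal pair, all vectors of }\mathbb Cu+\mathbb Cv\text{ are minimal.}\tag{4.1}$$
In particular, real vectors are minimal.

At a real vector, the module $N'$ has the non-degenerate invariant $(n,n)$. So $N'=0$ at real principal vectors, and $f(n)=(n,n)$ at real vectors over the open stratum of a wall. The first statement shows that the fibres of $\pi$ over $X_{\rm pr}$ are single orbits, along which $\pi$ is a submersion.

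Theorem 1.4 follows from Theorem 1.2(a) and the next proposition.

**(4.2) Proposition.** *Let $L\subset V$ be an $r$-dimensional subspace without non-zero nilpotent vectors. Suppose that, for each wall $D$, the semisimple vectors are Zariski dense in every $(r-1)$-dimensional component of $L\cap\pi^{-1}(D)$. Then $V$ is polar.*

*Proof.* We may assume $r\ge2$. The map $\varphi=\pi|_L$ is finite and surjective. We shall show that the quotient metric has constant coefficients in the linear coordinates of $L$.

*Step 1.* Let $h$ be a local equation of a wall at a point of its open stratum. By (S), $d(h\circ\pi)$ vanishes at all semisimple vectors over this stratum. By the hypothesis, every irreducible factor of $h\circ\varphi$ therefore has multiplicity at least $2$. Hence, locally on $L$,
$$|d(h\circ\varphi)|\le\mathrm{const}\cdot|h\circ\varphi|^{1/2}.\tag{4.3}$$

*Step 2.* The $K$-orbits of horizontal pairs $(u,v)$ with $u$ principal form a real manifold of dimension $2r$. Call such a pair *good* if $v$ is principal and the curve $\pi(u+\mathbb Rv)$ meets no stratum of dimension $\le r-2$. We claim that good pairs are dense.

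For fixed $u$, the first condition is Zariski open in $v$, and it holds for $v=u$. If the second fails, then $(u,v)=(x-tv,v)$, where $(x,v)$ is horizontal and $x$ lies over a stratum of dimension $k\le r-2$. By (S), the $K$-orbits of such pairs $(x,v)$ form a semialgebraic set of dimension at most $k+r$. Adding the parameter $t$ gives dimension at most $2r-1$. This proves the claim.

For non-real $t$, the vector $u+tv$ is always principal. Indeed, it is minimal, and its stabilizer in $K$ is $K_u\cap K_v=K_u$.

*Step 3.* Fix a good pair. When $u+tv$ is principal, the linear form $(v,\cdot)$ vanishes on the kernel $\mathfrak g(u+tv)$ of $d\pi$. So it descends to a covector $\alpha(t)$ at $\pi(u+tv)$. Let $z(t)\in L$ be an algebraic function with $\varphi(z(t))=\pi(u+tv)$, and put
$$p(t)=\alpha(t)\circ d\varphi_{z(t)}\in L^*.$$
We claim that the algebraic function $p$ is constant. It suffices to show that it is bounded near each $t_0\in\mathbb C\cup\{\infty\}$.

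If $u+t_0v$ is principal, this is clear, since $z(t)$ stays bounded. At $\infty$, note that $p(t)$ does not change when both $u+tv$ and $z(t)$ are divided by $t$. Since $v+u/t$ tends to the principal vector $v$, the function $p$ is bounded there too.

In the remaining case, $x=u+t_0v$ is real and lies over the open stratum of a wall. In the slice at $x$ write $v=v_0+v'\in N^S\oplus N'$. Then $v'\ne0$, since $u$ is principal. Use $n_0\in N^S$ and $h=(n',n')$ as local coordinates on $X$. With $\tau=t-t_0$, along our curve
$$h=\tau^2(v',v'),\qquad\alpha(t)=(v_0,dn_0)+\frac{dh}{2\tau}.$$
By (4.3), $p(t)$ is bounded. This proves the claim.

*Step 4.* The inner products of gradients of invariants define a holomorphic quadratic form on $T^*X_{\rm pr}$. The set $M=\pi(V_{\mathbb R})\cap X_{\rm pr}$ is a totally real submanifold of dimension $r$. On it, this form is dual to the Riemannian metric of $V_{\mathbb R}/K$.

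Choose a real principal $u_0$ such that $\varphi$ is étale at some point over $\pi(u_0)$. Linear coordinates $z_i$ on $L$ then become coordinates on $X$ near $\pi(u_0)$. Write the quadratic form as $\sum g^{ij}(z)p_ip_j$.

Horizontal lines project to geodesics. So for $u$ near $u_0$ and small real $t$, the curve $(z(t),p(t))$ satisfies Hamilton's equations
$$\dot p_k=-\tfrac12\sum_{i,j}\frac{\partial g^{ij}}{\partial z_k}\,p_ip_j .$$
By Step 3, the right side vanishes for good pairs. By Step 2, it vanishes for all real covectors. Hence $\partial g^{ij}/\partial z_k$ vanishes on $M$, and so identically. Thus the metric of $M$ is flat near $\pi(u_0)$.

By O'Neill's curvature formula [O], the distribution normal to the $K$-orbits in $V_{\mathbb R}$ is then integrable near $u_0$. It is annihilated by the $1$-forms $(\xi x,dx)$, $\xi\in\mathfrak k$, whose differentials are $2(\xi\,\cdot\,,\cdot)$. Therefore $(\xi a,b)=0$ for all $a,b\in(\mathfrak gu_0)^\perp$. This $r$-dimensional space thus consists of minimal vectors, and Proposition 2.1 applies. ∎

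## 5. The Hilbert series of the invariants

**5A.** Extend $\gamma$ linearly to conical $\mathbb Q$-divisors on $X$, and put $B=\sum(1-1/m_D)D$. Then (1.7) says that $2\gamma_1\ge\gamma(B)$.

For a finitely generated graded torsion $\mathbb C[X]$-module, the coefficient of $(1-t)^{1-r}$ in its Hilbert series is $\gamma$ of its associated divisor. In particular,
$$\gamma(\operatorname{div}f)=\gamma_0\deg f\qquad\text{for homogeneous }f\ne0.\tag{5.1}$$

Fix a homogeneous system of parameters $q_1,\dots,q_r$ of $\mathbb C[X]$, all of one degree $l$. Put $\omega=dq_1\wedge\dots\wedge dq_r$ and $w=rl$. The next lemma is a form of the ramification formula of [BC].

**(5.2) Lemma.** $\gamma(\operatorname{div}\omega)=(w-r)\gamma_0-2\gamma_1$.

*Proof.* The algebra $\mathbb C[X]$ is normal and Cohen–Macaulay [HR], hence free over $\mathbb C[q]$. The trace identifies the graded module $\Omega$ of regular $r$-forms on the smooth locus of $X$ with $\operatorname{Hom}_{\mathbb C[q]}(\mathbb C[X],\mathbb C[q]\omega)$. So $\Omega$ has Hilbert series $(-1)^rP_X(1/t)$. The torsion module $\Omega/\mathbb C[X]\omega$ then has Hilbert series
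$$(-1)^rP_X(1/t)-t^wP_X(t)=\frac{(w-r)\gamma_0-2\gamma_1}{(1-t)^{r-1}}+\cdots.\qquad∎$$

**(5.3) Proposition.** *If $V$ is polar, then the walls are the images of the reflection hyperplanes of $W$, and $m_D$ is the order of the pointwise stabilizer of the hyperplane. Moreover, $2\gamma_1=\gamma(B)$.*

*Proof.* Choose $\mathfrak c$ as in (C). Let $a\in\mathfrak c$, with slice representation $(S,N)$. Both $N/\!\!/S$ and $\mathfrak c/W_a$ are local models of $X$ at $\pi(a)$. So the graded restriction map $\mathbb C[N]^S\to\mathbb C[\mathfrak c]^{W_a}$ is an isomorphism after completion, hence an isomorphism. In degree one it gives $\dim N^S=\dim\mathfrak c^{W_a}$. If this number is $r-1$, it also gives $m_D=|W_a|$. This proves the first assertion.

The map $\mathfrak c\to\mathfrak c/W$ has degree $|W|$. Suppose that $b$ hyperplanes lie over $D$, each with ramification index $m$. Then $\gamma(D)=bm/|W|$, so $D$ contributes $b(m-1)/|W|$ to $\gamma(B)$. The total is the number of reflections in $W$ divided by $|W|$. By Molien's formula, this is $2\gamma_1$. ∎

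Representations with $r\le1$ are polar, so we assume from now on that $r\ge2$. We shall bound $2\gamma_1-\gamma(B)$ from below by an integral of scalar curvature.

**5B.** Define $\rho:X\to\mathbb R$ by $\rho(\pi(x))=|x|^2$ for minimal $x$. By (M), this function is continuous and semialgebraic, and it is positive away from the vertex $\pi(0)$. It is the potential of the Kähler quotient metric. That such quotients increase holomorphic sectional curvature is classical [Ko]. We give the short computation that we need.

**(5.4) Lemma.** *On $X_{\rm pr}$, the function $\rho$ is smooth and strictly plurisubharmonic. For the metric $g_{i\bar j}=\partial_i\bar\partial_j\rho$ the following hold.*

(a) *The length of a covector at $\pi(x)$, with $x$ minimal, equals the length of its pullback at $x$.*

(b) *The scalar curvature $s=-\sum g^{i\bar j}\partial_i\bar\partial_j\log\det g$ is non-negative. If it vanishes at some point, then $V$ is polar.*

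*Proof.* Let $x$ be minimal and principal, and let $H=G_x$. By (S), the map $z\mapsto\pi(x+z)$, $z\in N^H$, is a chart of $X$.

For Hermitian $\xi,\eta\in\mathfrak g$, the number $\langle\xi x,\eta x\rangle$ is real. So there are Hermitian $\xi_a\in\mathfrak g^H$ such that the $\xi_ax$ form an orthonormal basis of $\mathfrak g^Hx$. The algebra $\mathfrak g$ is spanned by the $\xi_a$, by $\operatorname{Lie}H$, and by its non-trivial $H$-isotypic components. Hence a vector $v\in V^H$ is minimal if and only if $\langle\xi_av,v\rangle=0$ for all $a$.

Put $\mu_a(z)=\langle\xi_az,z\rangle$, and note that $\langle\xi_a(x+z),x+z\rangle=\mu_a(z)$. By the implicit function theorem, the vector $\exp(\sum t_a\xi_a)(x+z)$ is minimal for real-analytic real functions $t_a=-\frac12\mu_a+O(|z|^3)$. Therefore
$$\rho=|x+z|^2+2\sum_at_a\mu_a+2\sum_at_a^2+O(|z|^5)=|x+z|^2-\tfrac12\sum_a\mu_a^2+O(|z|^5).\tag{5.5}$$
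So the metric at $z=0$ is the inner product of $N^H$. Pullbacks of covectors vanish on $\mathfrak gx\oplus N'$, which gives (a).

Let $B_a$ be the Hermitian operator on $N^H$ with $\mu_a(z)=\langle B_az,z\rangle$. From (5.5),
$$\log\det g=-\sum_a\bigl(\mu_a(z)\operatorname{tr}B_a+|B_az|^2\bigr)+O(|z|^3).$$
Hence $s(\pi(x))=\sum_a\bigl((\operatorname{tr}B_a)^2+\operatorname{tr}B_a^2\bigr)\ge0$. If this vanishes, then all $B_a$ are zero. In that case $N^H$ consists of minimal vectors, and Proposition 2.1 applies. ∎

**5C.** Next we estimate the metric near a wall.

**(5.6) Lemma.** *Let $p$ be a point of the open stratum of a wall $D$, let $h$ be a local equation of $D$ at $p$, and put $m=m_D$. Then $|dh|\le\mathrm{const}\cdot|h|^{1-1/m}$ on $X_{\rm pr}$ near $p$.*

*Proof.* Put $\tilde h=h\circ\pi$. By Lemma 5.4(a), it is enough to bound $|d\tilde h|/|\tilde h|^{1-1/m}$ along a subsequence of any sequence of principal minimal vectors $v_j$ with $\pi(v_j)\to p$.

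Let $S$ be the stabilizer of a minimal vector over $p$. Replace $v_j$ by a point of $Kv_j$ closest to $V^S$. After passing to a subsequence, $v_j$ tends to a minimal vector $x\in V^S$ over $p$, and then $G_x=S$. Write
$$v_j=x_j+\varepsilon_jy_j,\qquad x_j\in V^S,\quad y_j\perp V^S,\quad|y_j|=1,\quad0<\varepsilon_j\to0.$$
We may assume that $y_j\to y$. We claim that $y$ is a minimal vector of the $S$-module $N'$.

By the choice of $v_j$, we have $\operatorname{Re}\langle\xi x_j,y_j\rangle=0$ for all $\xi\in\mathfrak k$. Let $\mathfrak g'$ be the $S$-stable complement of $\mathfrak g^S$. It is spanned by $\mathfrak k\cap\mathfrak g'$. For $\xi\in\mathfrak k\cap\mathfrak g'$ we have $\langle\xi x_j,x_j\rangle=0$, so the equation $\langle\xi v_j,v_j\rangle=0$ becomes
$$2i\operatorname{Im}\langle\xi x_j,y_j\rangle=-\varepsilon_j\langle\xi y_j,y_j\rangle .$$
In the limit, $y\perp\mathfrak g'x$. Since also $y\perp V^S\supset\mathfrak g^Sx$, we get $y\in N'$. For $\xi\in\operatorname{Lie}S$ we have $\varepsilon_j^2\langle\xi y_j,y_j\rangle=\langle\xi v_j,v_j\rangle=0$. This proves the claim.

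A non-zero minimal vector is not nilpotent. So $f(y)\ne0$, where $\mathbb C[N']^S=\mathbb C[f]$.

Near $x$, the space $V^S$ lies in $G(x+N^S)$. By (S), $\tilde h$ vanishes to order $m$ along this set, and its restriction to $x+N'$ is $f$ times a unit. Taylor's formula at $x_j$ now gives
$$\tilde h(v_j)=\varepsilon_j^m\bigl(cf(y)+o(1)\bigr),\quad c\neq0,\qquad|d\tilde h(v_j)|=O(\varepsilon_j^{m-1}).\qquad∎$$

**5D.** The following standard cut-off argument lets us integrate by parts without analysing the deeper strata.

**(5.7) Lemma.** *Let $Y$ be a Riemannian manifold of finite volume. Suppose that it carries a smooth function $u\le0$ with bounded Laplacian $\Delta u$, such that all the sets $\{u\ge-j\}$ are compact. Let $\Psi$ be smooth and bounded above, and suppose that the negative part $(\Delta\Psi)_-$ is integrable. Then $\int_Y\Delta\Psi\le0$.*

*Proof.* The compactly supported functions $\chi_j=\max(1+u/j,0)$ increase to $1$, and
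$$\int|\nabla\chi_j|^2=-\frac1j\int\chi_j\Delta u=O(1/j).$$
We may assume $\Psi\le0$. For $\varepsilon>0$,
$$\int\chi_j^2e^{\varepsilon\Psi}\Delta\Psi=-\int e^{\varepsilon\Psi}\bigl(\varepsilon\chi_j^2|\nabla\Psi|^2+2\chi_j\nabla\chi_j\cdot\nabla\Psi\bigr)\le\frac1\varepsilon\int|\nabla\chi_j|^2 .$$
Thus $\int\chi_j^2e^{\varepsilon\Psi}(\Delta\Psi)_+\le\int(\Delta\Psi)_-+O(1/(\varepsilon j))$. Let $j\to\infty$ and then $\varepsilon\to0$, and use monotone convergence. ∎

**5E.** *Proof of Theorem 1.6.* By Proposition 5.3, it remains to prove (1.7) and to show that equality implies polarity.

*Step 1: an upper bound for $|\omega|$.* By Lemma 5.4(a), $|\omega|^2$ is the Gram determinant of the $dq_i$ at a minimal vector. It is semialgebraic, and it is multiplied by $|t|^{2(w-r)}$ under the action of $t\in\mathbb C^*$.

Let $E=\operatorname{div}\omega+B$. Let $Z$ be the union of the vertex, the strata of dimension $\le r-2$, and the singular locus of the support of $E$. This is a closed cone of codimension at least $2$. Choose homogeneous $g_j\in\mathbb C[X]$, all of one degree $k'$, whose common zero set is $Z$.

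Choose also an integer $\nu>0$ and homogeneous $f_i$, all of one degree $k$, which generate the ideal of $\nu E$ on $X\setminus Z$. To obtain them, take homogeneous generators $p$ of the ideal of an integral multiple $\nu_0E$. Then form the products $p^lq_i^{\,b-\deg p}$ for a large $b$, and put $\nu=l\nu_0$.

By Lemma 5.6, the function $|\omega|^2/(\sum|f_i|^2)^{1/\nu}$ is bounded near every point of $X\setminus Z$. So its supremum over $\{\rho=1,\ \sum|g_j|^2\ge\varepsilon\}$ is finite. This supremum is a semialgebraic function of $\varepsilon$, hence $O(\varepsilon^{-M})$ for some $M$. Therefore the $\mathbb C^*$-invariant function
$$\Psi=\log|\omega|^2-\frac1\nu\log\sum|f_i|^2+M\log\sum|g_j|^2-c\log\rho,\qquad c=w-r-\frac k\nu+Mk',$$
is bounded above.

*Step 2: passing to the projective quotient.* Let $\bar Y=\operatorname{Proj}\mathbb C[X]$, of dimension $n=r-1$. Let $\kappa$ be the order of the generic stabilizer of $\mathbb C^*$ on $X$. Take a resolution $\tilde Y\to\bar Y$ on which the rational maps $(f_i)$ and $(g_j)$ to projective spaces become regular.

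Choose a non-zero homogeneous $f_0$ of positive degree that vanishes on $Z$, on the support of $E$, at the points with larger stabilizer in $\mathbb C^*$, and wherever the resolution is not an isomorphism. Put $Y=\{f_0\neq0\}\subset\bar Y$.

Write $dd^c=\frac i{2\pi}\partial\bar\partial$. By (5.5), $\eta=dd^c\log\rho$ is a Kähler form on $Y$. The form $\partial\bar\partial\log\rho$ vanishes in the radial direction, and it equals $\rho^{-1}\partial\bar\partial\rho$ on the orthogonal complement of that direction. The form $\partial\bar\partial\log|\omega|^2=-\partial\bar\partial\log\det g$ also vanishes in the radial direction, and its trace is $s$. Hence, on $Y$,
$$dd^c\log|\omega|^2\wedge\eta^{n-1}=\frac1n\,\rho s\,\eta^n\ \ge0.\tag{5.8}$$

*Step 3: intersection numbers.* The forms $\theta_1=dd^c\log\sum|f_i|^2$ and $\theta_2=dd^c\log\sum|g_j|^2$ extend smoothly to $\tilde Y$, as pullbacks of Fubini–Study forms. Since $\rho$ is continuous, $\eta$ extends to a closed positive current on $\tilde Y$ with continuous local potentials. Its class is the pullback of the $\mathbb Q$-line bundle $\mathcal O(1)$.

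By Bedford–Taylor theory [BT], $\eta^n$ and $\theta_i\wedge\eta^{n-1}$ are finite measures on $\tilde Y$ with no mass on proper subvarieties. Their total masses are the corresponding intersection numbers.

Let $X'\subset X$ be an irreducible cone not contained in $\{f_0=0\}$. The degrees occurring in $\mathbb C[X']$ generate $\kappa\mathbb Z$. So the degree of $\operatorname{Proj}\mathbb C[X']$ with respect to $\mathcal O(1)$ is $\kappa$ times the leading Laurent coefficient of its Hilbert series.

The linear system spanned by the $f_i$ has fixed part $\nu E$, and the one spanned by the $g_j$ has no fixed part. The moving parts of general members are reduced and have no component in $\{f_0=0\}$. Using (5.1), we obtain
$$\int_Y\eta^n=\kappa\gamma_0,\qquad\int_Y\theta_1\wedge\eta^{n-1}=\kappa\bigl(k\gamma_0-\nu\gamma(E)\bigr),\qquad\int_Y\theta_2\wedge\eta^{n-1}=\kappa k'\gamma_0.\tag{5.9}$$

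*Step 4: integration.* Let $u=\log(|f_0|^2/\rho^{\deg f_0})$, with $f_0$ scaled so that $u\le0$. The sets $\{u\ge-j\}$ are compact in $Y$, and $dd^cu=-(\deg f_0)\,\eta$. By (5.8) and (5.9), the negative part of $dd^c\Psi\wedge\eta^{n-1}$ is integrable. So Lemma 5.7 applies and gives
$$0\ \ge\int_Ydd^c\Psi\wedge\eta^{n-1}=\frac1n\int_Y\rho s\,\eta^n+\kappa\bigl(\gamma(E)-(w-r)\gamma_0\bigr).$$
By Lemma 5.2, this is the inequality
$$2\gamma_1-\gamma(B)\ \ge\ \frac1{\kappa n}\int_Y\rho s\,\eta^n .$$
Since $s\ge0$, we get (1.7). If equality holds in (1.7), then $s$ vanishes on $Y$, and $V$ is polar by Lemma 5.4(b). ∎

*Proof of Corollary 1.8.* Necessity is Theorem 1.2(b) together with Proposition 5.3. Conversely, suppose that such an isomorphism is given. By the count in the proof of Proposition 5.3, the walls coming from reflection hyperplanes already contribute $2\gamma_1$ to $\gamma(B)$. So (1.7) is an equality. ∎

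*Proof of Corollary 1.9.* The algebra $\mathbb C[X]$ is factorial. Hence $\gamma(D)=b_D\gamma_0$ by (5.1), and the module $\Omega$ of Lemma 5.2 is free on one generator. Comparing Hilbert series shows that this generator has degree $a=-\deg P_X$. Then $\gamma(\operatorname{div}\omega)=(w-a)\gamma_0$, and Lemma 5.2 gives $2\gamma_1=(a-r)\gamma_0$. Now divide (1.7) by $\gamma_0$. ∎

## 6. Application to cyclic elements

Let $\mathfrak s=\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple in a simple Lie algebra $\mathfrak p$. Let $\mathfrak p=\bigoplus_{|j|\le d}\mathfrak p_j$ be the grading by $\operatorname{ad}h$, with $\mathfrak p_{\pm d}\ne0$. Let $Z(\mathfrak s)$ be the centralizer of $\mathfrak s$ in the adjoint group.

Cyclic elements are the sums $e+F$ with $0\ne F\in\mathfrak p_{-d}$ [EKV]. Their classification in [EJK] passes through a Cartan subspace of $\mathfrak p_{-d}$. Polarity of $Z(\mathfrak s)$ on $\mathfrak p_{-d}$ is checked from tables in [EJK], and polarity on $\mathfrak p_{1-d}$ in [DJKV]. Both papers ask for a uniform proof. Section 4 provides one whenever the degree is even.

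**(6.1) Proposition.** *An orthogonal representation with finitely many nilpotent orbits is polar.*

*Proof.* The set of pairs $(y,u)$ with $y$ nilpotent and $(\mathfrak gy,u)=0$ is a finite union of conormal bundles. So it has dimension $\dim V$. Its fibres over the second factor are cones, and hence the generic fibre is $\{0\}$. Thus there is a real principal $u$ such that $L=(\mathfrak gu)^\perp$ has no non-zero nilpotent vector.

Let $E\subset L$ be an irreducible conical hypersurface lying over a wall. It does not contain $u$, so the projection $E\to L/\mathbb Cu$ is finite and surjective. Hence the points of $E$ of the form $v+tu$, with $v$ real and $t\in\mathbb C$, are Zariski dense in $E$. They are semisimple by (4.1). Now apply Proposition 4.2. ∎

**(6.2) Corollary.** *Let $j$ be the even one of the numbers $d$ and $d-1$. Then the $Z(\mathfrak s)$-module $\mathfrak p_{-j}$ is strongly polar. The module $\mathfrak p_{-d}$ is strongly polar for every $e$.*

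*Proof.* Pairing $(\operatorname{ad}e)^jx$ with $y$ by the Killing form makes $\mathfrak p_{-j}$ an orthogonal module.

Reduce the grading of the even part of $\mathfrak p$ modulo $j+2$. This gives a theta-group $P_0$, with Lie algebra $\mathfrak p_0$, acting on $\mathfrak p_2\oplus\mathfrak p_{-j}$. By [V], it has finitely many orbits of nilpotent elements.

If $F\in\mathfrak p_{-j}$ is nilpotent for $Z(\mathfrak s)$, then $e$ lies in the closure of the orbit of $e+F$. So $e+F$ is nilpotent in $\mathfrak p$. An element of $P_0$ that takes $e+F$ to $e+F'$ fixes $e$ and $h$, and so lies in $Z(\mathfrak s)$. Hence $Z(\mathfrak s)$ has finitely many nilpotent orbits in $\mathfrak p_{-j}$. Proposition 6.1 and Theorem 1.3 give the first assertion.

If $d$ is odd, then $Z(\mathfrak s)$ has finitely many orbits in $\mathfrak p_{-d}$ [EKV]. In that case $r=0$, and the second assertion is trivial. ∎
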